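# A short proof of the theorems on perfect half space games and multi-energy parity games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet, Jurdziński, Lazić and Schmitz showed that bounding games are equivalent to perfect half space games. They deduced that multi-dimensional energy parity games can be solved in doubly exponential time, and in pseudo-polynomial time when the dimension and the number of priorities are fixed. We give short, self-contained proofs of these results. The core is one induction on dimension, in which Player 1 steers the accumulated weight back towards the origin. It also lowers the exponent in the known bound on that weight from $O(d^3)$ to $O(d)$, which is optimal.

## 1. Introduction

### The games

An *arena* is a finite directed graph $G=(V,E)$ with $n$ vertices. Loops and parallel edges are allowed. Every vertex has an outgoing edge and belongs to Player 1 (she) or Player 2 (he). Every edge has a weight $w(e)\in\{-W,\dots,W\}^d$, where $d,W\ge1$. For running times we assume that no edge is duplicated, so that $|E|\le n^2(2W+1)^d$.

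The owner of the current vertex chooses the next edge, and this produces an infinite *play*. We write $w(\pi)$ for the total weight of a finite path $\pi$, and $x_t$ for the weight of the first $t$ edges of a play. A *cycle* is a nonempty closed path, not necessarily simple. A strategy is *positional* if it depends only on the current position. The norm $|\cdot|$ is Euclidean, and the $\mathbf e_i$ are the standard basis vectors.

* **Bounding game.** Player 1 wins a play if the sequence $(x_t)$ is bounded.

* **Energy parity game.** Vertices carry priorities, and $p$ distinct even priorities occur. After renaming, all priorities lie in $\{1,\dots,2p+1\}$. Player 1 wins a play with *credit* $c\in\mathbb N^d$ if $c+x_t\ge0$ for all $t$ and the least priority seen infinitely often is odd.

* **Perfect half space game.** Here the players alternate, as in [6]. A *perfect half space* is a tuple $H=(h_1,\dots,h_d)$ of pairwise orthogonal nonzero integer vectors. Fix a finite set $\mathcal H$ of these. Positions are pairs $(v,H)\in V\times\mathcal H$. Player 2 may change $H$ whenever he moves, and Player 1 may not. He wins a play if, for some $k\ge1$, the first $k$ vectors of $H$ are eventually constant, say $g_1,\dots,g_k$, and
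$$x_t\cdot g_k\to-\infty,\qquad \liminf_t\, x_t\cdot g_\ell<+\infty\quad\text{for all }\ell<k .$$

### Previous results

Jurdziński, Lazić and Schmitz [11] proved that if Player 1 wins a bounding game, then she can keep $\|x_t\|_\infty\le(4nW)^{2(d+2)^3}$. Energy parity games with given credit were shown decidable in [1]. They are 2-EXPTIME-hard even without priorities [8].

The main results of Colcombet, Jurdziński, Lazić and Schmitz [6] are the following, in the numbering of the arXiv version.

1. The bounding game and the perfect half space game have the same winner. The latter is positionally determined, and Player 2 can ignore the current $H$ (Section 3 and Theorem 4.2).
2. Bounding games are solvable in time $(nW)^{O(d^3)}$, and Player 2 has positional winning strategies (Corollary 4.6).
3. Whether Player 1 wins an energy parity game with some credit is decidable in time $(nW)^{O((d+p)^3\log(d+p))}$ (Corollary 5.5).
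4. Whether she wins with a given credit $c$ is decidable in time $(nW)^{2^{O(d\log(d+p))}}$, plus the time to read $c$ (Corollary 5.7).

Their proof is the only one I know. It is a chain of five reductions, ending in mean-payoff games. The hard step passes through a further game, a first-cycle game, and invokes Lemma 5.5 of [11], which they call "the most involved result in that paper".

### Results

**Theorem A.** *From each vertex of a bounding game, either Player 2 has a positional winning strategy, or Player 1 can ensure $|x_t|\le(8dnW)^{6d+2}$ for all $t$. The winner can be found in time $(2dnW)^{O(d^2)}$.*

**Theorem B.** *Consider an energy parity game, and put $D=d+p$.*

1. *If Player 1 wins with some credit, then a credit of $(2DnW)^{O(D)}$ in each coordinate suffices. Whether she does is decidable in time $(2DnW)^{O(D^2)}$.*
2. *Whether she wins with a given credit $c$ is decidable in time $(2nW)^{(2D)^{O(d)}}$, plus the time to read $c$.*

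Call a vector *short* if it lies in $\{-nW,\dots,nW\}^d$. Call $H$ *small* if every $h_k$ has coprime entries and every subspace $\{h_1,\dots,h_k\}^\perp$ is spanned by short vectors. There are finitely many small $H$.

**Theorem C.** *If $\mathcal H$ contains all small perfect half spaces, then the perfect half space game and the bounding game have the same winner from every vertex. In the perfect half space game both players have positional winning strategies on their winning regions, and that of Player 2 ignores the current $H$.*

These theorems give results 1–4, with one necessary correction to result 1. The definition printed in [6] puts the bound $nW$ on the normals $h_k$ instead of on spanning vectors. Read literally, it makes the equivalence false for $d=3$, as Section 5.3 shows. Results 2–4 are unaffected.

### What is new

The main new ingredient is Lemma 3, which turns any finite bound into a small one directly on the given arena. No first-cycle, lexicographic, mean-payoff or extended energy games are needed. The complexity bounds no longer use perfect half spaces, and Theorem C uses only the elementary Lemma 1. The only results taken from outside are Dickson's lemma, Euler tours, basic facts about polyhedral cones, and the textbook algorithms for finite safety and parity games.

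To my knowledge, the exponents $O(d)$ and $O(D)$ in the bounds on weight and credit are also new. I do not claim the running times as records. A quadratic exponent also follows by combining [6] with the recent polynomial-time algorithms for mean-payoff games (see [7]).

Several ideas are borrowed, although their proofs are included.

* The induction on edges in Lemma 1 is standard [9, 12, 15].
* Lemma 2 refines Dirichlet's pigeonhole argument.
* Steering against the current sum is Blackwell's idea [2]. A related technique for multi-dimensional mean-payoff games appears in [5].
* Section 4 uses the encoding of priorities by counters [4, 10], decrementing loops [11, 15], and an induction in the style of Rackoff [14, 3, 11].
* Section 5.2 adapts the decomposition of Kosaraju and Sullivan [13].

## 2. Some finite bound

Let $R\subseteq E$. An *$R$-invariant* is a family of finite nonempty sets $U_v\subset\mathbb Z^d$, one for each $v\in V$, with the following property. For every $v$ and every $x\in U_v$, the condition
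$$e\in R\quad\text{or}\quad x+w(e)\in U_{v'}$$
holds for some edge $e:v\to v'$ if Player 1 owns $v$, and for every edge $e:v\to v'$ if Player 2 owns $v$. Thus Player 1 can stay inside the sets $U_v$ until an edge of $R$ is taken.

**Lemma 1.** *There is a partition $V=X_1\cup X_2$ such that:*

* *no edge of Player 2 leaves $X_1$, and $X_1$ induces an arena with an $\emptyset$-invariant;*
* *one positional strategy of Player 2 wins the bounding game from every vertex of $X_2$.*

*In particular, $X_i$ is the winning region of Player $i$.*

*Proof.* Call a strategy of Player 1 from $v_0$ *uniform* if one number bounds $|w(\pi)|$ for all finite paths $\pi$ consistent with it. We first show, by induction on $|E|$:

(∗) From each $v_0$, either Player 1 has a uniform strategy or Player 2 has a positional winning strategy.

If Player 2 never has a choice, then either some play is bounded and she follows it, or he wins every play.

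Otherwise, split the edges leaving some vertex $v$ of Player 2 into nonempty sets $E_1,E_2$. Let $G_i$ be the arena that keeps only $E_i$ at $v$. A positional winning strategy for him in either $G_i$ also wins in $G$. So assume that she has uniform strategies $\sigma_i$ from $v_0$ in both $G_i$, with bounds $B_i$. If no play of $\sigma_2$ visits $v$, then $\sigma_2$ works in $G$. Otherwise fix a path $\pi$ from $v_0$ to $v$ consistent with $\sigma_2$.

In $G$ she maintains two paths. Initially $\pi_1$ is empty, $\pi_2=\pi$, and $\pi_1$ is *active*. When Player 2 chooses an edge of $E_i$, the path $\pi_i$ becomes active. Each edge played is then appended to the active path $\pi_i$, and she moves as $\sigma_i$ prescribes for that path. The inactive path always ends at $v$, so each $\pi_i$ remains a path consistent with $\sigma_i$. The actual weight is $w(\pi_1)+w(\pi_2)-w(\pi)$, of norm at most $B_1+2B_2$. This proves (∗).

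Let $X_1$ be the set of vertices from which she has a uniform strategy, and fix one such strategy for each. Let $U_v$ be the set of weights of paths that end at $v$ and are consistent with one of these strategies. These sets are finite, are nonempty exactly for $v\in X_1$, and form the required invariant.

If $X_2=V\setminus X_1$ is nonempty, add a new vertex of Player 1 with an edge of weight zero to each vertex of $X_2$. She has no uniform strategy from it, so (∗) gives the required strategy of Player 2. ∎

## 3. A small bound

Put
$$N=dnW,\qquad \varepsilon=\frac1{10N},\qquad Q=(20dN)^d .$$
When a linear subspace $L\subseteq\mathbb R^d$ is given, $\bar x$ denotes the orthogonal projection of $x$ onto $L$.

We shall approximate a direction by an integer vector once in each dimension. Dirichlet's argument bounds each denominator $q$ by $Q$. The next lemma bounds their product by $Q$.

**Lemma 2.** *One can assign an integer $\rho(L)\in[1,Q]$ to each subspace $L$ so that the following holds. For every unit vector $u\in L$ there are an integer $q\ge1$ and a vector $\lambda\in\mathbb Z^d$ with*
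$$|\bar\lambda-qu|\le\varepsilon\qquad\text{and}\qquad q\,\rho(L\cap\lambda^\perp)\le\rho(L).$$

*Proof.* Call $P\subset\mathbb R^d$ *separated* if the difference of any two distinct points of $P$ is farther than $\varepsilon/2$ from $\mathbb Z^d$. Cutting $\mathbb R^d/\mathbb Z^d$ into $Q$ cubes of side $\varepsilon/(2d)$ shows that a separated set has at most $Q$ points. Let $m(L)$ be the largest size of a separated subset of $L^\perp$, and put $\rho(L)=\lfloor Q/m(L)\rfloor$.

Let $\Gamma$ be the group $\mathbb Z^d+L^\perp$. The set $\{0,u,\dots,Qu\}$ is not separated. Hence there is a least $q\ge1$ such that $|qu-\gamma|\le\varepsilon$ for some $\gamma\in\Gamma$. Choose $\lambda\in\mathbb Z^d$ with $\gamma\in\lambda+L^\perp$. Projecting onto $L$ gives the first inequality.

Put $g=\gamma/q$. For integers $0<j\le q/2$ we have $|jg-ju|\le\varepsilon/2$. By the minimality of $q$, the point $jg$ is therefore farther than $\varepsilon/2$ from every point of $\Gamma$. Since $qg\in\Gamma$, the same holds for $(q-j)g$.

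So if $P\subset L^\perp$ is separated, then $P+\{0,g,\dots,(q-1)g\}$ is a separated set of $q|P|$ points. It lies in $L^\perp+\mathbb R\lambda=(L\cap\lambda^\perp)^\perp$. Thus $m(L\cap\lambda^\perp)\ge q\,m(L)$, which gives the second inequality. ∎

The idea of the main lemma is as follows. To move against a direction $\lambda$, Player 1 pretends to be on the face of the invariant where $\lambda\cdot x$ is largest. There the problem has one dimension fewer. Each time she is knocked off that face, she gains at least one unit against $\lambda$. The set $R$ records such interruptions, and each of them costs only $4N$, at every level of the induction.

Define
$$B(L)=(8N)^{2\dim L+2}\rho(L)^2 .$$

**Lemma 3.** *Suppose that $G$ has an $R$-invariant in which each $U_v$ lies in a translate of the subspace $L$. Then, from every vertex, Player 1 can ensure that every finite prefix $\pi$ of the play satisfies*
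$$|w(\pi)|\le B(L)+4N\,r(\pi),$$
*where $r(\pi)$ is the number of steps of $\pi$ that use an edge of $R$.*

*Proof.* We use induction on $\dim L$.

**Step 1: the component orthogonal to $L$.** Delete every edge $e:v\to v'$ outside $R$ for which $U_v+w(e)$ does not meet $U_{v'}$. Only edges of Player 1 are deleted, and $(U_v)$ remains an $R$-invariant. Write $U_v\subset a_v+L$. Each remaining edge $e:v\to v'$ outside $R$ has $w(e)\in a_{v'}-a_v+L$. So every cycle avoiding $R$ has its weight in $L$.

Cut a path $\pi$ at its $R$-edges and remove cycles from each piece until the piece is simple. This splits $\pi$ into cycles avoiding $R$ and at most $n(r(\pi)+1)$ other edges. If $z$ is the total weight of the cycles, then
$$w(\pi)=z+z',\qquad z\in L,\qquad |z'|\le N(r(\pi)+1). \tag{1}$$
This proves the lemma for $L=\{0\}$. Assume from now on that $L\neq\{0\}$.

**Step 2: passing to a face.** Given $\lambda\in\mathbb Z^d$, let $f(v)=\max_{x\in U_v}\lambda\cdot x$, and let $U'_v$ be the set of points attaining this maximum. Give each edge $e:v\to v'$ the integer *slack*
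$$s(e)=f(v')-f(v)-\lambda\cdot w(e).$$
Obtain $G'$ by deleting the edges outside $R$ that have negative slack. Let $R'=R\cup\{e:s(e)\ge1\}$.

Suppose that $x\in U'_v$ and $x+w(e)\in U_{v'}$. Then $s(e)=f(v')-\lambda\cdot(x+w(e))\ge0$, with equality exactly when $x+w(e)\in U'_{v'}$. Hence no edge of Player 2 was deleted, and $(U'_v)$ is an $R'$-invariant of $G'$. Each $U'_v$ lies in a translate of $L'=L\cap\lambda^\perp$.

**Step 3: the strategy.** Player 1 plays in phases. At the start of a phase, let $x$ be the projection onto $L$ of the weight accumulated so far. Write $x=|x|u$ with $u\in L$ a unit vector, and take $q,\lambda$ from Lemma 2. Since $\varepsilon<1$, we have $\bar\lambda\ne0$, so $\dim L'=\dim L-1$. Put
$$B'=B(L'),\qquad K=qB'.$$
From the current vertex she follows the strategy that the induction hypothesis gives for $G'$ and $R'$. The phase ends when edges of $R'$ have been used $K$ times in it. It may never end. The weight $y$ of any prefix of the phase satisfies
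$$|y|\le B'+4NK\le5NK. \tag{2}$$

**Step 4: progress in a completed phase.** Suppose that a completed phase has weight $y$ and uses edges of $R$ exactly $r$ times. Write $y=z+z'$ as in (1). All edges on the removed cycles have slack at least $0$. At least $K-n(r+1)$ of them, counted with multiplicity, lie in $R'\setminus R$ and so have slack at least $1$. The slacks on these cycles sum to $-\lambda\cdot z$. Therefore
$$\lambda\cdot z\le-K+N(r+1).$$
Since $z\in L$ and $|z|\le5NK+N(r+1)$,
$$q\,u\cdot z\le\lambda\cdot z+\varepsilon|z|\le-K/2+2N(r+1).$$
Divide by $q$, add $u\cdot z'\le N(r+1)$, and use $B'\ge12N$:
$$u\cdot y\le-B'/2+3N(r+1)\le-B'/4+3Nr. \tag{3}$$

**Step 5: summing over the phases.** Put $T=B(L)/64$. By Lemma 2, $T\ge N^2q^2B'$ in every phase. So (2) gives
$$|y|\le5T\qquad\text{and}\qquad|y|^2\le25\,TB'.$$
A completed phase replaces $x$ by $x+\bar y$. If $|x|\le50T$, then $|x+\bar y|\le55T$. If $|x|>50T$, then (3) gives
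$$|x+\bar y|\le\frac{|x|^2+|x+\bar y|^2}{2|x|}\le|x|+u\cdot y+\frac{|y|^2}{2|x|}\le|x|+3Nr .$$

By induction over the phases, the projection of $w(\pi)$ onto $L$ has norm at most $55T+3Nr(\pi)$ whenever a phase starts. It therefore has norm at most $60T+3Nr(\pi)$ at all times. By (1), the component orthogonal to $L$ has norm at most $N+Nr(\pi)$. As $N\le T$, we obtain $|w(\pi)|\le61T+4Nr(\pi)\le B(L)+4Nr(\pi)$. ∎

**Proof of Theorem A.** Take the partition of Lemma 1. Apply Lemma 3 to the arena induced on $X_1$, with $R=\emptyset$ and $L=\mathbb R^d$. Since $Q\le(8N)^{2d}$, the resulting bound is at most $(8N)^{6d+2}$.

To find the winner, solve the finite safety game on the pairs $(v,x)\in V\times\mathbb Z^d$ with $|x|\le(8N)^{6d+2}$. It has size $(2dnW)^{O(d^2)}$. ∎

**Remark (the exponent must be linear in $d$).** Let Player 1 own a ring $1\to2\to\dots\to d\to1$ of total weight $\mathbf e_1$. Add a loop of weight $W\mathbf e_{i+1}-\mathbf e_i$ at each $i<d$, and a loop of weight $-\mathbf e_d$ at $d$. She wins by taking the loop at $i$ exactly $W^{i-1}$ times in each round.

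Any bounded play goes round the ring infinitely often. The product with $(W^{d-1},\dots,W,1)$ is $W^{d-1}$ for the ring, $-1$ for the last loop, and $0$ for the other loops. So some round takes the last loop at least $W^{d-1}$ times in a row, and $\sup_t|x_t|\ge W^{d-1}/2$.

## 4. Energy parity games

### 4.1 Some credit

Build an arena $G^+$ of dimension $D=d+p$, with one new coordinate for each even priority. For each vertex $v$, add a vertex $v^+$ of Player 1 and redirect to $v^+$ all edges entering $v$. These edges have weight $0$ in the new coordinates. Then add:

* an edge $v^+\to v$, which decrements the coordinate of the priority of $v$ if that priority is even, and has weight $0$ otherwise;
* for each of the $d$ original coordinates, a loop at $v^+$ that decrements it;
* if $v$ has odd priority, then for each larger even priority, a loop at $v^+$ that increments the coordinate of that priority.

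Put $b(n)=2(16DnW)^{6D+2}$. This is twice the bound of Theorem A for $G^+$.

**Lemma 4.** *The following are equivalent.*

(a) *Player 1 wins the energy parity game from $v$ with some credit.*

(b) *She wins the bounding game on $G^+$ from $v^+$.*

(c) *She has a strategy from $v$ in $G$ that ensures the parity condition, and under which every segment of a play has weight at least $-b(n)$ in each coordinate.*

*Proof.* (a)⇒(b). Otherwise Player 2 has a positional winning strategy $\tau$ in $G^+$. It is also a strategy in $G$. Play it there against her winning strategy. Among the vertices visited infinitely often, let $v_*$ have the least priority. This priority is odd.

By Dickson's lemma, every infinite sequence in $\mathbb N^d$ has a term that is componentwise at most some later term. Apply this to the vectors $c+x_t$ at the visits to $v_*$ that follow the last occurrence of a smaller priority. We get a cycle through $v_*$ of weight at least $0$, on which $v_*$ has the least priority.

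Lift this cycle to $G^+$. Its weight can be positive only in the original coordinates, and negative only in the coordinates of even priorities larger than that of $v_*$. Inserting loops at $v_*^+$ therefore makes its weight zero. Reaching this cycle and repeating it forever is a bounded play consistent with $\tau$, a contradiction.

(b)⇒(c). Take the strategy of Theorem A in $G^+$. It never stays forever at one of the new vertices, because the loops there have linearly independent weights. So she can simulate it in $G$, omitting the loops. This can only increase the weight of a segment in the original coordinates. If the least priority seen infinitely often were even, its coordinate would tend to $-\infty$ in the simulated play, which is impossible.

(c)⇒(a). Take the credit $b(n)$ in each coordinate. ∎

Lemma 4 and Theorem A prove Theorem B(1).

### 4.2 Given credit

Define
$$M_{-1}=1,\qquad M_j=M_{j-1}+b(nM_{j-1}^d+2)\quad(0\le j\le d),\qquad M=M_d .$$
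Then $M_j\le(2DnWM_{j-1})^{O(D^2)}$, so $M\le(2nW)^{(2D)^{O(d)}}$.

The *capped game* has positions $(v,c)\in V\times\{0,\dots,M\}^d$. An edge $e$ replaces $c$ by $\min(c+w(e),M)$, taken coordinatewise. Player 1 loses if a coordinate becomes negative, and otherwise the parity condition decides.

This is a finite parity game with $S=n(M+1)^d+1$ positions and at most $2p+2$ priorities. The classical recursive algorithm [16] solves it in time $S^{O(p+1)}=(2nW)^{(2D)^{O(d)}}$. So Theorem B(2) follows from the next lemma.

**Lemma 5.** *Player 1 wins from $v$ with credit $c$ if and only if she wins the capped game from $(v,\min(c,M))$.*

*Proof.* Capping only lowers the energy, which gives the "if" direction.

For $I\subseteq\{1,\dots,d\}$ and $a\in\mathbb Z^I$, call $(v,a)$ *viable* if she wins from $v$ with some credit in $\mathbb N^d$ whose restriction to $I$ is $a$. We prove the following by induction on $|I|$.

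> Let $c\in\{0,\dots,M\}^d$. If $(v,c|_I)$ is viable and $c_i\ge M_{|I|}$ for all $i\notin I$, then she wins the capped game from $(v,c)$.

The "only if" direction follows by taking for $I$ the coordinates in which the credit is below $M$.

Put $m=M_{|I|-1}$. If $c_i\ge m$ for some $i\in I$, remove $i$ from $I$ and use the induction hypothesis.

Otherwise, build an arena $G_I$ on $V\times\{0,\dots,m-1\}^I$, with owners and priorities inherited from $G$. Add two sinks of priority $1$: a sink $\top$ with a loop of weight $0$, and a sink $\bot$ with a loop of weight $-\mathbf e_1$. Each edge $e:v_1\to v_2$ of $G$ gives an edge from each $(v_1,a)$. Its weight is $w(e)$ with the coordinates in $I$ set to zero. With $a'=a+w(e)|_I$, this edge leads

* to $\bot$, if $(v_2,a')$ is not viable;
* to $(v_2,a')$, if this pair is viable and all entries of $a'$ are below $m$;
* to $\top$ otherwise. This case does not occur when $I=\emptyset$.

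A strategy witnessing the viability of $(v,c|_I)$ avoids $\bot$, so it wins $G_I$ from that vertex with some credit. By Lemma 4, she has a strategy in $G_I$ that ensures the parity condition, and under which no segment loses more than $b(nm^d+2)=M_{|I|}-m$ in any coordinate. This strategy must avoid $\bot$.

She follows it in the capped game until $\top$ is reached. The coordinates in $I$ stay nonnegative, because $G_I$ tracks them. Any other coordinate is at least $M_{|I|}$ at the start and just after each time it is capped. Hence it always stays at least $m$.

If $\top$ is never reached, she wins. If it is reached, let $I'=\{i\in I:a'_i<m\}$, a proper subset of $I$. The current position restricted to $I'$ is viable, and all its other coordinates are at least $m\ge M_{|I'|}$. She wins from there by the induction hypothesis. ∎

## 5. Perfect half space games

To prove Theorem C, take the partition of Lemma 1. We show that each Player $i$ wins the perfect half space game from $X_i$ with a strategy of the required kind.

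### 5.1 Player 1

Let $(U_v)$ be the $\emptyset$-invariant on $X_1$. Write $x\cdot H=(x\cdot h_1,\dots,x\cdot h_d)$, and let $f(v,H)$ be the lexicographic minimum of $x\cdot H$ over $x\in U_v$. At $(v,H)$, Player 1 takes the minimising $x$ and plays an edge $e:v\to v'$ with $x+w(e)\in U_{v'}$. This strategy is positional.

Whichever player moves from $(v,H)$, the edge $e:v\to v'$ used makes the integer vector
$$s=f(v,H)+w(e)\cdot H-f(v',H)$$
lexicographically nonnegative.

Suppose that the first $k$ vectors of $H$ are eventually $g_1,\dots,g_k$. From then on, the first $k$ entries of $f(v,H)$ depend only on $v$. So for each $\ell\le k$, the partial sums of $s_\ell$ along the play differ from $x_t\cdot g_\ell$ by a bounded amount.

If $s_1,\dots,s_k$ are all eventually zero, then $x_t\cdot g_k$ is bounded. Otherwise, let $\ell\le k$ be least such that $s_\ell\neq0$ infinitely often. Then eventually $s_\ell\ge0$, so $x_t\cdot g_\ell\to+\infty$. In both cases the winning condition of Player 2 fails.

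### 5.2 Player 2

Let $\tau$ be his positional strategy from Lemma 1. Let $G_0$ be the graph on $X_2$ formed by all edges of Player 1 and the edges chosen by $\tau$. Since $\tau$ wins, none of these edges leaves $X_2$, and $G_0$ has no cycle of weight zero.

We construct graphs $G_0\supseteq G_1\supseteq\dots\supseteq G_d$ on $X_2$, and vectors $h_1(v),\dots,h_d(v)$ for $v\in X_2$, with the following property.

> On each strongly connected component $S$ of $G_k$, the vectors $h_1,\dots,h_k$ are constant. The subspace $L=\{h_1,\dots,h_k\}^\perp$ has dimension $d-k$, is spanned by short vectors, and contains the weights of all cycles of $S$.

This holds for $k=0$. Let $k<d$, and let $S$ be a component of $G_k$. The weights of its simple cycles are short, and they generate a cone $C\subseteq L$.

We claim that $C\ne L$. Otherwise $S$ has cycles, and $C$ contains the negative of the sum of the weights of all its simple cycles. Then some combination of all these cycles, with positive integer coefficients, has weight zero. Its edges form a connected multigraph in which in-degrees equal out-degrees. An Euler tour of this multigraph is a cycle of weight zero, a contradiction.

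Add to the generators of $C$ some short vectors forming a basis of a complement of $\operatorname{span}C$ in $L$. The new cone spans $L$ and is still different from $L$, so it has a facet. This facet is spanned by short vectors. On $S$, let $h_{k+1}\in L$ be its outer normal, scaled to have coprime integer entries.

Every cycle $\pi$ of $S$ now has $h_{k+1}\cdot w(\pi)\le0$. So we can define $\varphi(v)$ as the maximum of $h_{k+1}\cdot w(\pi)$ over the paths $\pi$ in $S$ that end at $v$. Every edge $e:v\to v'$ of $S$ has a nonnegative integer slack
$$s(e)=\varphi(v')-\varphi(v)-h_{k+1}\cdot w(e).$$
Let $G_{k+1}$ consist of the edges of slack zero inside the components of $G_k$. Its cycles have weights orthogonal to $h_{k+1}$, so the property holds for $k+1$.

At $v$, Player 2 plays $\tau(v)$ and selects $(h_1(v),\dots,h_d(v))$, which is small. This strategy is positional and ignores the current $H$.

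Consider a resulting play, and let $F$ be the set of edges that it uses infinitely often. Let $k$ be largest with $F\subseteq G_k$. Any cycle of $G_d$ would have weight zero, so $G_d$ is acyclic and $k<d$. The play eventually stays in one component $S$ of $G_k$. Thus the first $k+1$ vectors of $H$ are eventually the vectors $h_1,\dots,h_{k+1}$ of $S$.

For $\ell\le k$, the sequence $x_t\cdot h_\ell$ is bounded, since the weights of all cycles of $S$ are orthogonal to $h_\ell$. Some edge of $F$ has positive slack and none has negative slack, so $x_t\cdot h_{k+1}\to-\infty$. Player 2 wins the play, and Theorem C is proved. ∎

### 5.3 The size of the normals

In [6], $\mathcal H$ is defined by $\|h_k\|_\infty\le nW$ for all $k$. For $d\le2$ this set contains all small $H$, so Theorem C applies to it. For $d=3$ it can be too small, as the following example shows.

Let $W=13$. Take a ring of four vertices of Player 1, with one edge of weight $(-1,0,0)$ and three of weight zero. Give each vertex one loop, using the four weights $\pm(W,-1,0)$ and $\pm(0,W,-1)$. Subdivide each of the eight edges by a vertex of Player 2, giving the second half weight zero. Then $n=12$.

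The vector $h=(1,13,169)$ is orthogonal to all four loops and has product $-1$ with the ring. A bounded play could therefore go round the ring only finitely often. It would then repeat a single nonzero loop forever, which is not bounded. So Player 2 wins the bounding game.

However, $nW=156<169$, so no permitted $h_1$ is parallel to $h$. Some loop thus has positive product with $h_1$. Player 1 always heads for such a loop and repeats it. If $h_1$ is eventually constant, then $x_t\cdot h_1\to+\infty$. So she wins the perfect half space game as literally defined.

If a bound on the normals is preferred, then $(dnW)^{2d}$ suffices in Theorem C. Indeed, let $H$ be small. Let the columns of $A$ be a basis of short vectors for $\{h_1,\dots,h_k\}^\perp$, and let $a$ be a short vector of $\{h_1,\dots,h_{k-1}\}^\perp$ outside their span. Then
$$\det(A^{\mathsf T}A)\,\bigl(a-A(A^{\mathsf T}A)^{-1}A^{\mathsf T}a\bigr)$$
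is a nonzero integer multiple of $h_k$. By Hadamard's inequality, its norm is at most $(dnW)^{2d}$.
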